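\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{Rates of escape for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A step-reinforced random walk copies a uniformly chosen earlier step with probability $p$, and otherwise makes a fresh step. We prove that every genuinely planar walk with $p\ge1/2$ is transient, whatever its step distribution. At $p=1/2$ we determine the best rate of escape valid for all step distributions, and also the exact rate for centered steps of finite variance. The two rates differ: in contrast with Kesten's theorem for independent steps, heavy tails can bring the walk much closer to the origin. In the plane with $p>1/2$, and in higher dimensions with any $p<1$, every walk escapes at least as fast as $n^{\max(p,1/2)}$, up to a power of $\log n$. The proofs combine the martingale and truncation method of Hu and Zhang with a dilation argument in Fourier space.
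\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$ and a probability measure $\mu$ on $\R^d$. Take mutually independent random variables $X_n$ $(n\ge1)$ and $\varepsilon_n,U_n$ $(n\ge2)$, where $X_n$ has law $\mu$, $\varepsilon_n$ is Bernoulli with mean $p$, and $U_n$ is uniform on $\{1,\dots,n-1\}$. Put $\varepsilon_1=0$ and
\[
\hat X_n=\begin{cases}X_n,&\varepsilon_n=0,\\ \hat X_{U_n},&\varepsilon_n=1,\end{cases}
\qquad\qquad S_n=\hat X_1+\dots+\hat X_n .
\]
The process $(S_n)$ is the step-reinforced random walk with parameter $p$ and step distribution $\mu$. We call $\mu$ \emph{genuinely $d$-dimensional} if its support spans $\R^d$ linearly.

The copying rule goes back to Simon \cite{Si}. When $\mu$ is uniform on the unit vectors of $\mathbb Z^d$, one obtains the elephant random walk, introduced for $d=1$ by Sch\"utz and Trimper \cite{ST}. For centered steps of finite variance, $S_n$ has order $\sqrt n$, $\sqrt{n\log n}$ or $n^p$ according as $p<1/2$, $p=1/2$ or $p>1/2$; see \cite{Be,BR}. Hu and Zhang \cite{HZ} proved strong invariance principles and laws of the iterated logarithm for $p\le1/2$. These say how large $|S_n|$ can be. Our subject is how small it can be.

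For independent steps this is a classical question. Dvoretzky and Erd\H{o}s \cite{DE} found the rate of escape of simple random walk in dimension $d\ge3$. Kesten \cite{Ke} proved Erickson's conjecture that every genuinely $d$-dimensional walk escapes at least as fast.

For reinforced steps, the closest work is that of Qin \cite{Q2}, which follows results on the elephant random walk \cite{CL,Q1} and confirms a conjecture of Bertoin. Qin assumes that $\mu$ is centered and genuinely $d$-dimensional, with a finite moment of order $2+\delta$. He shows that the planar walk is recurrent for $p<1/2$, and that
\begin{equation}\label{qin}
\lim_{n\to\infty}\frac{\log|S_n|}{\log n}=\max(p,1/2)\quad a.s.\qquad\text{if } d\ge3,\text{ or if } d=2\text{ and }p\ge1/2 .
\end{equation}
For $p>1/2$ a second moment suffices. Peres and Qin \cite{PQ} later proved transience for $d\ge3$ without moment assumptions. To our knowledge, transience in the plane without moment assumptions has remained open, and at $p=1/2$ it was open even for steps of finite variance. The critical case is delicate because the expected number of visits to a ball can be infinite.

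We settle this problem in a sharp quantitative form. In the first two theorems, $(b_n)$ is any nondecreasing sequence of positive numbers.

\begin{thm}\label{T1}
Let $d=2$ and $p=1/2$. If
\begin{equation}\label{test1}
\sum_{n}\frac1{n\,b_n^2}<\infty,
\end{equation}
then for every genuinely two-dimensional $\mu$,
\[
\PP\big(|S_n|\le\sqrt n\,e^{-b_n}\ \text{i.o.}\big)=0 .
\]
If the series diverges, then this probability equals $1$ for some genuinely two-dimensional, rotation invariant $\mu$ having finite moments of all orders less than $2$.
\end{thm}

\begin{thm}\label{T2}
Let $d=2$ and $p=1/2$. Suppose that $\mu$ is genuinely two-dimensional, $\E X_1=0$ and $\E|X_1|^2<\infty$. Then $\PP(|S_n|\le\sqrt n\,e^{-b_n}\ \text{i.o.})$ equals $0$ or $1$ according as
\begin{equation}\label{test2}
\sum_{n\ge2}\frac1{n\,b_n\log n}
\end{equation}
converges or diverges.
\end{thm}

\begin{thm}\label{T3}
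Suppose that $d\ge3$, or that $d=2$ and $p>1/2$. There is a constant $\kappa=\kappa(d,p)$ such that for every genuinely $d$-dimensional $\mu$, almost surely,
\[
|S_n|\ge n^{\max(p,1/2)}(\log n)^{-\kappa}\qquad\text{for all large } n .
\]
\end{thm}

\begin{rem}
For $b_n=\sqrt{\log (n+1)}$, the series (\ref{test2}) converges and the series (\ref{test1}) diverges. Thus centered walks of finite variance eventually stay outside the corresponding balls, while some walk with heavier tails enters them infinitely often. The analogue of Erickson's conjecture is therefore false for the critical planar walk.

Theorem \ref{T2} includes the elephant random walk on $\mathbb Z^2$ with its critical memory parameter $5/8$. The criterion agrees with Spitzer's test \cite{Sp} for $\sqrt n\,W(\log n)$, where $W$ is a planar Brownian motion. It cannot be deduced from the invariance principle of \cite{HZ}, whose error bound is far larger than the balls in question. In Theorem \ref{T3} we do not determine the best value of $\kappa$.
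\end{rem}

The moment assumptions in (\ref{qin}) can now be removed or weakened.

\begin{cor}\label{C1}
Suppose that $d\ge3$, or that $d=2$ and $p\ge1/2$. For every genuinely $d$-dimensional $\mu$, we have $|S_n|\to\infty$ a.s., and indeed
\[
\liminf_{n\to\infty}\frac{\log|S_n|}{\log n}\ge\max(p,1/2)\quad a.s.
\]
If $\E X_1=0$ and $\E|X_1|^2<\infty$, then (\ref{qin}) holds.
\end{cor}

We start from the method of Hu and Zhang \cite{HZ}. They normalize the walk into a martingale, truncate each $X_j$ at a level depending on its birth time $j$, and control the discarded variables through their numbers of copies. We apply their martingale to the reinforced sequence $e^{\ii\theta\cdot\hat X_j}$, which needs no moments of $\mu$. Their truncation gives the required bound on this sequence when $p>1/2$, and it identifies the scale of the slowest walks in Theorem \ref{T1}.

Other ingredients are also borrowed. The forest representation is due to K\"ursten \cite{Ku}, and the Fourier formula for the Green function to Chung and Fuchs \cite{CF}. Steps that are never copied are exploited in \cite{PQ}. Our use of level sets of characteristic functions is in the spirit of Hal\'asz \cite{Ha}. The main new step is a comparison between the occupation time of a ball and the Green function of the unreinforced walk, obtained by repeatedly doubling the frequency.

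Section \ref{s2} states two general results on visits to small balls, and Section \ref{s3} proves them. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{s4}.

\section{Hitting estimates for the critical planar walk}\label{s2}

If $\mu$ is genuinely $d$-dimensional and is carried by an affine hyperplane, then that hyperplane misses the origin and $|S_n|$ grows at least linearly. The lower bounds in Section 1 are then trivial, and $\mu$ is not centered. \emph{From now on we assume that no affine hyperplane carries $\mu$.} Write
\[
\varphi(\theta)=\E e^{\ii\theta\cdot X_1},\qquad\psi=1-\varphi,\qquad a=\re\psi .
\]
Positive constants $c,C$ may change from line to line. They may depend on $\mu$, $p$, $d$ and on the constant $c_0$ below. The Lebesgue measure of a set $E$ is denoted by $|E|$.

\begin{thm}\label{U}
Let $d=2$ and $p=1/2$. For all large $n$ and all $R$ with $(\log n)^{100}\le R\le n^{1/10}$,
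\[
\PP\Big(\min_{n\le t\le2n}|S_t|\le\frac{\sqrt n}{R}\Big)\le\frac C{(\log R)^2}.
\]
If $\E X_1=0$ and $\E|X_1|^2<\infty$, the right side can be replaced by $C/(\log n\log R)$.
\end{thm}

For the converse, let $I_k$ be the set of integers in $[2^k,2^{k+1})$.

\begin{thm}\label{L}
Let $d=2$ and $p=1/2$. For $k$ in an infinite set $\K\subset\mathbb N$, let $m_k,v_k$ be positive integers and let $D_k\ge1$. Put $r_k=2^{k/2-m_k}$, and $B_t=(tD_kv_k)^{1/2}$ for $t\in I_k$. Assume that, for some $c_0>0$:
\begin{enumerate}
\item[(i)] $\log_2k\le m_k\le k^{2/3}$, $D_k\le8^{m_k}$, $v_k\le k/20$, $v_k\to\infty$ and $\sum_{k\in\K}(m_kv_k)^{-1}=\infty$;
\item[(ii)] $a(\theta)\ge c_0D_k|\theta|^2$ whenever $k\in\K$ and $|\theta|\le2^{v_k+m_k}/r_k$;
\item[(iii)] $\liminf\re\E e^{\ii\xi\cdot S_t/B_t}\ge\frac12I(|\xi|\le c_0)$ for every $\xi\in\R^2$, as $t\to\infty$ in $\bigcup_{k\in\K}I_k$.
\end{enumerate}
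Then, almost surely, $\min_{t\in I_k}|S_t|\le r_k$ for infinitely many $k\in\K$.
\end{thm}

\begin{rem}
In the applications, $D_k$ is the effective variance of a step at time $2^k$, and $v_k$ is of the order of the number of dyadic ranges of birth times that contribute appreciably to $S_{2^k}$. Finite variance gives $v_k\asymp k$. A slowly growing truncated variance gives a smaller $v_k$, and this accounts for the difference between (\ref{test1}) and (\ref{test2}).
\end{rem}

\section{Proofs of Theorems \ref{U} and \ref{L}}\label{s3}

In the lemmas of this section, $d$ and $p$ are arbitrary unless stated otherwise. Let $\F_n$ be generated by the variables $X_j,\varepsilon_j,U_j$ with $j\le n$. Joining $u$ to $U_u$ whenever $\varepsilon_u=1$ produces a forest on $\mathbb N$ that is independent of $(X_j)$. If $\varepsilon_j=0$, let $N_j(t)$ be the number of vertices $u\le t$ in the tree rooted at $j$. If $\varepsilon_j=1$, let $N_j(t)=0$. Then
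\[
S_t=\sum_{j\le t}N_j(t)X_j .
\]
Given $\F_t$, with $t\ge j$, the variable $N_j$ increases by one at time $t+1$ with probability $pN_j(t)/t$. So the means of $N_j$ and $N_j(N_j+1)$ are multiplied by $1+p/t$ and $1+2p/t$, and
\begin{equation}\label{Nmom}
\E N_j(t)\le C(t/j)^p,\qquad\E N_j(t)^2\le C(t/j)^{2p}.
\end{equation}

Put $\gamma_t=\prod_{u=1}^{t-1}(1+p/u)^{-1}\asymp t^{-p}$ and
\[
\Delta_t=\Delta_t(\theta)=\frac1t\sum_{j\le t}e^{\ii\theta\cdot\hat X_j}-\varphi(\theta).
\]
Every $\hat X_j$ has law $\mu$, and
\begin{equation}\label{one}
\E(e^{\ii\theta\cdot\hat X_{t+1}}\mid\F_t)=\varphi+p\Delta_t .
\end{equation}
As in \cite{HZ}, $M_t=t\gamma_t\Delta_t$ is a martingale, with $M_0=0$. Its $t$-th difference is $\gamma_t$ times the conditionally centered variable $e^{\ii\theta\cdot\hat X_t}$, so
\begin{equation}\label{mart}
\E|M_t-M_{t-1}|^2\le\gamma_t^2(1-|\varphi|^2)\le2\gamma_t^2a .
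\end{equation}

\begin{lemma}\label{lmart}
Let $p\le1/2$, and define $\rho_t$ by
\begin{equation}\label{two}
\E(e^{\ii\theta\cdot\hat X_{t+1}}\Delta_{t+1}\mid\F_t)=\varphi\Delta_t+\rho_t .
\end{equation}
For $n\ge2$ and all $\theta$, the variables $\Delta^*=\sup_{t\ge n/2}|\Delta_t|$ and $\rho^*=\sup_{t\ge n/2}|\rho_t|$ satisfy
\[
\E(\Delta^*)^2\le\frac{Ca\log n}n,\qquad\E\rho^*\le\frac{Ca\log n}n+\frac C{n^2}.
\]
\end{lemma}

\begin{proof}
By (\ref{mart}) and Doob's inequality, $\E\max_{u\le t\le2u}|\Delta_t|^2\le Cau^{-1}\log(2u)$. Summing over dyadic blocks gives the first bound.

With $z=e^{\ii\theta\cdot\hat X_{t+1}}$ we have $\Delta_{t+1}=\Delta_t+(z-\varphi-\Delta_t)/(t+1)$. Hence
\[
\rho_t=p\Delta_t^2+\frac1{t+1}\E\big((z-\varphi)^2+\varphi(z-\varphi)-z\Delta_t\mid\F_t\big).
\]
Since $|z|=1$, (\ref{one}) gives $\E(|z-\varphi|^2\mid\F_t)\le2a+2|\Delta_t|$. Therefore
\[
|\rho_t|\le|\Delta_t|^2+(2a+4|\Delta_t|)/t\le3|\Delta_t|^2+2a/t+2/t^2,
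\]
and the second bound follows.
\end{proof}

\begin{lemma}\label{lel}
There is $\theta_0>0$ such that for $1\le\beta\le2$ and $|\theta|\le\theta_0$,
\[
c|\theta|^\beta\le\E|1-e^{\ii\theta\cdot X_1}|^\beta\le C\,\E|e^{\ii\theta\cdot X_1}-e^{\ii\theta\cdot X_2}|^\beta .
\]
In particular, $a(\theta)\ge c|\theta|^2$ and $|\varphi(\theta)|\le e^{-ca(\theta)}$ for $|\theta|\le\theta_0$.
\end{lemma}

\begin{proof}
Choose $K$ so that no affine hyperplane carries the restriction of $\mu$ to $\{|x|\le K\}$, and let $\theta_0=1/K$. Call the two expectations $e_1$ and $e_2$. Restricting to $|X_1|,|X_2|\le K$ shows that $e_2\ge c|\theta|^\beta$. The triangle inequality gives $e_2\le4e_1$ and $\PP(|X_2|\le K)e_1\le2e_2+2(K|\theta|)^\beta\le Ce_2$. For $\beta=2$, note that $e_1=2a$ and $e_2=2(1-|\varphi|^2)$.
\end{proof}

\begin{lemma}\label{lcl}
(i) Let $t\ge2$ and $\lfloor t/2\rfloor\le s<t$. With probability at least $1-e^{-c(t-s)}$, at least $c(t-s)$ indices $j\in(s,t]$ have $N_j(t)=1$.

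(ii) Let $p\ge1/2$, let $K\ge4$ be an integer, and suppose that $s=\lfloor tK^{-1/p}\rfloor\ge2$. For $f:\{0,1,\dots\}\to[0,1]$ with $f(0)=0$, put $\Lambda=(s/K)\sum_{k=1}^Kf(k)$. Then
\[
\PP\Big(\sum_{s/2<j\le s}f(N_j(t))<c\Lambda\Big)\le3e^{-cs/\log t}+t^2e^{-c\Lambda}.
\]
\end{lemma}

\begin{proof}
(i) For $j\in(s,t]$ we have $\PP(N_j(t)=1)=(1-p)\prod_{u=j}^{t-1}(1-p/u)\ge(1-p)/2$. The number of such $j$ is a function of the independent pairs $(\varepsilon_u,U_u)$, $s<u\le t$, and changing one pair changes it by at most $3$. The bounded differences inequality applies.

(ii) Delete all edges between vertices of $\{1,\dots,s\}$. For $j\le s\le u$, let $V_j(u)$ be the number of vertices up to $u$ in the component of $j$, and put $V(u)=\sum_{j\le s}V_j(u)$. These variables are independent of $\F_s$. Let $\mathcal J$ be the set of $j\in(s/2,s]$ with $N_j(s)=1$. Then $N_j(t)=V_j(t)$ for $j\in\mathcal J$. By (i), $\mathcal J$ has at least $cs$ elements with probability at least $1-e^{-cs}$.

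The martingale $\gamma_uV(u)$ starts from $s\gamma_s$ and its $u$-th difference is bounded by $\gamma_u$. Also $\sum_{u=s+1}^t\gamma_u^2\le Cs^{1-2p}\log t$ and $K\le\gamma_s/\gamma_t\le4K$. By Azuma's inequality, $K/2\le V(t)/s\le6K$ with probability at least $1-2e^{-cs/\log t}$.

Condition on such a set $\mathcal J$ and on such a value $V(t)=v$. Observed at the jumps of $V$, the vector $(V_j)_{j\le s}$ is a P\'olya urn started with one ball of each colour. So $(V_j(t))_{j\le s}$ is uniform on the compositions of $v$ into $s$ positive parts. This is the law of independent geometric variables $G_1,\dots,G_s\ge1$ with parameter $q=s/v$, conditioned to have sum $v$. The conditioning event has probability
\[
q\,\PP(\mathrm{Bin}(v,q)=s)\ge q/(v+1)\ge t^{-2},
\]
because $s$ is a mode of this binomial law. As $1/(6K)\le q\le2/K\le1/2$, we have $\PP(G_1=k)\ge c/K$ for $1\le k\le K$. Thus the conditional mean of $\exp(-\sum_{j\in\mathcal J}f(V_j(t)))$ is at most
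\[
t^2\big(1-\tfrac12\E f(G_1)\big)^{cs}\le t^2e^{-c\Lambda}.
\]
Markov's inequality finishes the proof.
\end{proof}

The family $(N_j(t),X_j)_{j>s}$ is independent of $\F_s$. Conditioning also on the forest, we get
\begin{equation}\label{Pi}
|\E(e^{\ii\theta\cdot S_t}\mid\F_s)|\le\Pi_{s,t}(\theta):=\E\prod_{s<j\le t}|\varphi(N_j(t)\theta)|,\qquad0\le s<t .
\end{equation}

\begin{lemma}\label{lch}
(i) For $t\ge2$ and $|\theta|\le\theta_0$, we have $\Pi_{s,t}(\theta)\le2e^{-c(t-s)a(\theta)}$.

(ii) Let $p=1/2$ and let $t$ be large. If an integer $J\ge1$ satisfies $2^{J+1}\le t^{1/10}$, $4^{J+4}s\le t$ and $2^{J+1}|\theta|\le\theta_0$, then
\[
\Pi_{s,t}(\theta)\le\exp\big(-ctJ4^{-J}a(2^J\theta)\big)+e^{-\sqrt t}.
\]
\end{lemma}

\begin{proof}
For (i), use Lemma \ref{lcl}(i) with $\max(s,\lfloor t/2\rfloor)$ in place of $s$, together with Lemma \ref{lel} and $a\le2$.

For (ii), apply Lemma \ref{lcl}(ii) for each $k\le2^{J+1}$, with $K=4k$ and $f$ the indicator of $\{k\}$. Outside an event of probability at most $e^{-\sqrt t}$, for each such $k$ at least $ctk^{-3}$ indices $j>s$ have $N_j(t)=k$. The product in (\ref{Pi}) is then at most $\exp(-ct\sum_{k\le2^{J+1}}k^{-3}a(k\theta))$.

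The function $\sqrt a$ is even and subadditive, so $a(2^i\theta)\le2a(k\theta)+2a((k+2^i)\theta)$. Averaging over $2^{i-1}<k\le2^i$ and using $a(2\theta)\le4a(\theta)$, we find for $1\le i\le J$ that
\[
4^{-J}a(2^J\theta)\le4^{-i}a(2^i\theta)\le C\sum_{2^{i-1}<k\le2^{i+1}}k^{-3}a(k\theta).
\]
Now sum over $i$.
\end{proof}

In the plane we use the test function
\[
F(x)=\int e^{\ii\theta\cdot x}w(\theta)\,d\theta,\qquad w(\theta)=\prod_{i=1}^2\cos(\pi\theta_i/2)(1-|\theta_i|)^+\ge0 .
\]
Each of its two factors has the form $(1+\sin y)(y+\pi/2)^{-2}+(1-\sin y)(y-\pi/2)^{-2}$. Hence $F(x)\asymp(1+x_1^2)^{-1}(1+x_2^2)^{-1}$, and
\begin{equation}\label{shift}
F(x-y)\le CF(x)\qquad\text{for }|y|\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{U}]
Put
\[
r=\sqrt n/R,\qquad J=\lfloor\tfrac1{10}\log_2R\rfloor,\qquad l=n2^{-J},\qquad\lambda=1-1/l .
\]
Note that $2^J\ge(\log n)^{10}/2$. Let $\A$ be the event in the theorem.

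\emph{Step 1: the unreinforced Green function.} Define
\[
G=G(l)=\sum_{u\ge0}\lambda^u\,\E F\Big(\frac{X_1+\dots+X_u}r\Big)=r^2\int w(r\theta)\re\frac1{1-\lambda\varphi}\,d\theta .
\]
The series shows that $G(l)$ is nondecreasing in $l$ and is at least $F(0)>0$. Since $1-\lambda\varphi=l^{-1}+\lambda\psi$ and $\re\psi\ge0$, we have, uniformly in $l\ge2$,
\begin{equation}\label{G}
G(l)\asymp r^2\int w(r\theta)\frac{l^{-1}+a}{(l^{-1}+|\psi|)^2}\,d\theta .
\end{equation}
Consequently
\begin{equation}\label{level}
r^2\big|\{\theta:|\theta|\le1/(2r),\ |\psi(\theta)|\le q\}\big|\le CqG\qquad\text{for all }q\ge1/l .
\end{equation}
For $q\le1/2$ this follows from (\ref{G}) and $G(1/q)\le G$. For $q>1/2$ it follows from $G\ge F(0)$.

\emph{Step 2: time spent near the ball after a visit.} On $\A$, let $\tau$ be the first $t\ge n$ with $|S_t|\le r$. Off $\A$, let $\tau=2n$. Write $e_u=e^{\ii\theta\cdot(S_{\tau+u}-S_\tau)}$ and
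\[
H_0=\sum_{u\ge0}\lambda^u\E(e_u\mid\F_\tau),\qquad H_1=\sum_{u\ge0}\lambda^u\E(e_u\Delta_{\tau+u}\mid\F_\tau).
\]
By (\ref{one}) and (\ref{two}),
\[
(1-\lambda\varphi)H_0=1+p\lambda H_1,\qquad(1-\lambda\varphi)H_1=\Delta_\tau+\sum_{u\ge0}\lambda^{u+1}\E(e_u\rho_{\tau+u}\mid\F_\tau).
\]
Let $\eta=(l\log n/n)^{1/2}$, so that $\eta\le C(\log n)^{-4}$. Lemma \ref{lmart} gives $\E\Delta^*\le C\eta\sqrt{a/l}$ and $l\,\E\rho^*\le C\eta^2(l^{-1}+a)$. Hence
\[
\E\Big|H_0-\frac1{1-\lambda\varphi}\Big|\le\frac{\E\Delta^*+l\,\E\rho^*}{|1-\lambda\varphi|^2}\le C\eta\,\frac{l^{-1}+a}{(l^{-1}+|\psi|)^2}.
\]
Integrate against $r^2w(r\theta)\,d\theta$. By (\ref{G}), the variable
\[
Y=\sum_{u\ge0}\lambda^u\E\big(F((S_{\tau+u}-S_\tau)/r)\mid\F_\tau\big)
\]
satisfies $\E|Y-G|\le C\eta G$. Therefore $G\,\PP(\A)\le\E(Y;\A)+C\eta G$. The terms of $Y$ with $u>n$ sum to at most $Cl\lambda^n\le1/n$. Applying (\ref{shift}) to the others yields
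\begin{equation}\label{hit}
\PP(\A)\le\frac C{(\log n)^4}+\frac CG\sum_{t=n}^{3n}\E F(S_t/r).
\end{equation}

\emph{Step 3: frequencies at which $|\psi|$ is large.} Fix a smooth $\chi\ge0$, supported in $[3/4,4]$ and equal to $1$ on $[1,3]$. Put $\chi_t=\chi(t/n)$ and
\[
h_t=\E e^{\ii\theta\cdot S_t},\qquad k_t=\E(e^{\ii\theta\cdot S_t}\Delta_t),\qquad H(\theta)=\sum_t\chi_th_t .
\]
The sum in (\ref{hit}) is at most $r^2\int w(r\theta)|H(\theta)|\,d\theta$. On the domain of integration, Lemma \ref{lch}(i) gives $|H|\le Cne^{-cna}$. In particular $|H|\le1/n$ outside $\Theta=\{|\theta|\le2^J/\sqrt n\}$, and this region contributes $O(1/n)$.

By (\ref{one}) and (\ref{two}),
\begin{equation}\label{rec}
\psi h_t=h_t-h_{t+1}+pk_t,\qquad\psi k_t=k_t-k_{t+1}+\E(e^{\ii\theta\cdot S_t}\rho_t).
\end{equation}
With primes denoting backward differences, two summations by parts give
\[
\psi^2H=\sum_t\chi''_th_t+2p\sum_t\chi'_tk_t+p\sum_t\chi_t\E(e^{\ii\theta\cdot S_t}\rho_t).
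\]
So, by Lemma \ref{lmart},
\[
|\psi|^2|H|\le C(n^{-1}+\E\Delta^*+n\E\rho^*)\le C(1+na\log n)/n .
\]
Use this bound when $na\le(n|\psi|)^{1/2}$, and $|H|\le Cne^{-cna}$ otherwise. The result is
\[
|H|\le Cn(\log n)(n|\psi|)^{-3/2}\qquad\text{when } n|\psi|\ge1 .
\]
Splitting dyadically according to $n|\psi|$ and using (\ref{level}), we obtain
\begin{equation}\label{high}
r^2\int_{\Theta\cap\{n|\psi|>2^J\}}|H|\,d\theta\le CG\,2^{-J/2}\log n\le CG(\log n)^{-4}.
\end{equation}

\emph{Step 4: dilation of the remaining frequencies.} For $i\ge0$ let
\[
x_i=n4^{-i}a(2^i\theta),\qquad y_i=n4^{-i}|\im\psi(2^i\theta)| .
\]
Lemma \ref{lch}(ii) gives $|H|\le Cne^{-cJx_J}+1/n$ on $\Theta$. We claim that the sets $E_u=\{\theta\in\Theta:n|\psi|\le2^J,\ Jx_J\le u\}$ satisfy
\begin{equation}\label{claim}
nr^2|E_u|\le CuG/J^2,\qquad u\ge1 .
\end{equation}

From $a(2\theta)\le4a(\theta)$ and $|\sin2y-2\sin y|\le2(1-\cos y)$ we get
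\[
x_{i+1}\le x_i,\qquad y_{i+1}\le(x_i+y_i)/2 .
\]
Thus $\max(x_i,y_i)$ is nonincreasing, and it is multiplied by at most $3/4$ whenever $y_i>2x_i$. On $E_u$ it starts from a value at most $2^J$. Also $|2^i\theta|\le1/(2r)$ for $\theta\in\Theta$ and $i\le7J$. Let $E'$ be the set of $\theta\in E_u$ for which $y_i>2x_i$ holds for at least $5J$ indices $i<7J$, and let $E''=E_u\setminus E'$.

On $E'$ we have $\max(x_{7J},y_{7J})\le2^J(3/4)^{5J}\le2^{-J}$. So $|\psi|\le2^{1-J}4^{7J}/n$ on the set $2^{7J}E'$, which has area $4^{7J}|E'|$. By (\ref{level}), $nr^2|E'|\le C2^{-J}G$.

Let $\Gamma=\{\xi:|\xi|\le1/(2r),\ |\psi(\xi)|\le3a(\xi)\}$. If $\theta\in E''$, then at least $J$ indices $i\in[J,7J)$ satisfy $y_i\le2x_i$. For each of them, $2^i\theta$ lies in
\[
\Gamma_i=\{\xi\in\Gamma:na(\xi)\le u4^i/J\}.
\]
Therefore
\[
J|E''|\le\sum_{i\ge J}4^{-i}|\Gamma_i|\le C\int_\Gamma\min\Big(4^{-J},\frac u{Jna(\xi)}\Big)d\xi\le\frac{Cu}{Jn}\int_\Gamma\frac{d\xi}{l^{-1}+a(\xi)}\le\frac{CuG}{Jnr^2}.
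\]
The third inequality uses $4^{-J}\le l/(Jn)$, and the last one uses (\ref{G}). This proves (\ref{claim}).

Summing (\ref{claim}) against $e^{-cu}$ over positive integers $u$ shows that the frequencies in $\Theta\cap\{n|\psi|\le2^J\}$ contribute at most $CG/J^2$. With (\ref{hit}) and (\ref{high}), this gives $\PP(\A)\le C/J^2$, which is the first assertion.

\emph{Step 5: finite variance.} In this case $|\psi|\asymp a\asymp|\theta|^2$ near $0$, so (\ref{G}) gives $G\ge cr^2\log R$. Use Lemma \ref{lch}(ii), with $\lfloor(\log_2n)/20\rfloor$ in place of $J$, when $|\theta|\le n^{-1/4}$. Use Lemma \ref{lch}(i) for larger $\theta$. This gives $\E F(S_t/r)\le Cr^2/(n\log n)$ for $n\le t\le3n$, and (\ref{hit}) yields the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L}]
We may delete finitely many elements of $\K$, so all $k\in\K$ are taken to be large. For $t\in I_k$, $k\in\K$, let $\A_t=\{|S_t|\le r_k\}$.

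\emph{Step 1: upper bounds.} Since $I(\A_t)\le CF(S_t/r_k)$, (\ref{Pi}) gives
\[
\PP(\A_t\mid\F_s)\le Cr_k^2\int_{|\theta|\le2/r_k}\Pi_{s,t}(\theta)\,d\theta .
\]
By Lemma \ref{lch} and assumption (ii),
\begin{align}
\PP(\A_t\mid\F_s)&\le\frac{Cr_k^2}{(t-s)D_k},&&s<t,\label{near}\\
\PP(\A_t\mid\F_s)&\le\frac{Cr_k^2}{2^kD_k\min(j,v_k)},&&s\in I_{k-j},\ j\ge2 .\label{far}
\end{align}
For $j\le10$, (\ref{far}) follows from (\ref{near}). For $j\ge11$, take $J=\min(\lfloor(j-9)/2\rfloor,v_k)$ in Lemma \ref{lch}(ii); the term $e^{-\sqrt t}$ is negligible by assumption (i).

\emph{Step 2: a lower bound.} Fix $s$. Given $\F_s$, the sum $\sum_{j\le s}N_j(t)|X_j|$ has mean $O(\sqrt t)=o(B_t)$, while $\sum_{s<j\le t}N_j(t)X_j$ is independent of $\F_s$. So assumption (iii) remains true with $\E(\cdot\mid\F_s)$ in place of $\E$.

Choose an even Schwartz function $g(x)=\int e^{\ii\theta\cdot x}\tilde g(\theta)\,d\theta$ such that $g(x)\le I(|x|\le1)$, $\tilde g$ has compact support and $\tilde g(0)>0$. For example, take $g(x)=(1-|x|^2)g_0(Kx)^2$ with $K$ large, where $g_0\ne0$ is a real even Schwartz function with $|g_0|\le1$ and compactly supported Fourier transform. Then
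\[
\PP(\A_t\mid\F_s)\ge\frac{r_k^2}{B_t^2}\int\tilde g(r_k\xi/B_t)\,\re\E(e^{\ii\xi\cdot S_t/B_t}\mid\F_s)\,d\xi .
\]
By Lemma \ref{lch}(ii) with $J=v_k$, for large $t$ the absolute value of the integrand is at most $Ce^{-c|\xi|^2}$ plus a function whose integral tends to $0$. Since $r_k/B_t\to0$, Fatou's lemma shows that, almost surely,
\begin{equation}\label{low}
\PP(\A_t\mid\F_s)\ge\frac{cr_k^2}{2^kD_kv_k}\qquad\text{for all large }t .
\end{equation}
The constant $c$ is deterministic and does not depend on $s$.

\emph{Step 3: second moments.} Put $q_k=r_k^2/D_k\ge1$ and
\[
L_k=\frac1{q_km_k}\sum_{t\in I_k}I(\A_t).
\]
Let $u\in I_k$ and $k,k'\in\K$. If $k'\in\{k,k+1\}$, then by (\ref{near}) the terms of $L_{k'}$ with $t\ge u$ have total conditional mean, given $\F_u$, at most
\[
\frac1{q_{k'}m_{k'}}\Big(1+\sum_{j=1}^{2^{k'+1}}\min\Big(1,\frac{Cq_{k'}}j\Big)\Big)\le\frac{C(1+\log(2^{k'}/q_{k'}))}{m_{k'}}\le C .
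\]
If $k'\ge k+2$, then (\ref{far}) gives
\[
\E(L_{k'}\mid\F_u)\le\frac C{m_{k'}v_{k'}}+\frac{C\,I(k'-k<v_{k'})}{m_{k'}(k'-k)} .
\]
The last terms have a bounded sum over $k'$, because $k'-k<v_{k'}$ forces $k'-k<k$, and $m_{k'}\ge\log_2k$.

Let $L$ and $\Sigma$ be the sums of $L_k$ and of $(m_kv_k)^{-1}$ over the $k\in\K$ with $s<2^k\le2^K$. We have shown that
\[
\E(L^2\mid\F_s)\le C(1+\Sigma)\E(L\mid\F_s).
\]
As $K\to\infty$, we have $\Sigma\to\infty$, and (\ref{low}) gives $\E(L\mid\F_s)\ge c\Sigma$ eventually. The Paley--Zygmund inequality now yields $\PP(\sum_{k\in\K}L_k=\infty\mid\F_s)\ge c$ a.s., with $c$ independent of $s$. By L\'evy's zero--one law, $\sum_{k\in\K}L_k=\infty$ a.s.
\end{proof}

\section{Proofs of main results}\label{s4}

Set
\[
\alpha=\min(2,1/p),\qquad A(\theta)=\E|1-e^{\ii\theta\cdot X_1}|^\alpha .
\]
Note that $a\le A$. The next two lemmas are needed for Theorem \ref{T3}. The first one uses the birth-time truncation of \cite{HZ}.

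\begin{lemma}\label{ltr}
For $n\ge2$ and all $\theta$, the variable $\bar\Delta=\max_{n\le t\le3n}|\Delta_t|$ satisfies
\[
\E\bar\Delta\le C\big(A(\theta)+n^{-1}\log n\big).
\]
\end{lemma}

\begin{proof}
For $p\le1/2$ this follows from Lemma \ref{lmart}. Let $p>1/2$, so that $\alpha=1/p$. We may assume that $A>0$. Put $\zeta_j=e^{\ii\theta\cdot X_j}-1$ and
\[
\zeta'_j=\zeta_jI(|\zeta_j|^\alpha\le jA),\qquad\zeta''_j=\zeta_j-\zeta'_j .
\]
Then $n\Delta_n=\sum_{j\le n}N_j(n)(\zeta_j-\E\zeta_j)$. Conditioning on the forest and using (\ref{Nmom}), we get
\begin{align*}
\E\Big|\sum_{j\le n}N_j(n)(\zeta'_j-\E\zeta'_j)\Big|^2&\le Cn^{2p}\,\E\Big(|\zeta_1|^2\sum_{j\ge|\zeta_1|^\alpha/A}j^{-2p}\Big)\le C(nA)^{2p},\\
\E\Big|\sum_{j\le n}N_j(n)(\zeta''_j-\E\zeta''_j)\Big|&\le Cn^p\,\E\Big(|\zeta_1|\sum_{j<|\zeta_1|^\alpha/A}j^{-p}\Big)\le C(nA)^p .
\end{align*}
So $\E|n\Delta_n|\le C(nA)^p$. Doob's inequality for $M_t-M_n$, together with (\ref{mart}), gives $n\E\bar\Delta\le C(nA)^p+C\sqrt{na}\le C(1+nA)$.
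\end{proof}

\begin{lemma}\label{ldec}
Let $n$ be large and $n\le t\le3n$. If $|\theta|\le\theta_0$ and $nA(\theta)\ge(\log n)^5$, then $|\E e^{\ii\theta\cdot S_t}|\le n^{-10}$.
\end{lemma}

\begin{proof}
For $p\le1/2$ use Lemma \ref{lch}(i). Let $p>1/2$. Put $Y=\theta\cdot(X_1-X_2)$, reduced modulo $2\pi$ to $[-\pi,\pi]$, and
\[
f(k)=1-|\varphi(k\theta)|^2=\E(1-\cos kY).
\]
Let $K$ run over the powers of $2$ between $4$ and $(n/(\log n)^3)^p$. If $|Y|\ge1/K$, then $\sum_{k\le K}(1-\cos kY)\ge cK$. Indeed, when $K|Y|\ge2\pi$ we have $|\sum_{k\le K}\cos kY|\le\pi/|Y|\le K/2$, and otherwise the terms with $K/4\le k\le K/2$ suffice.

Hence the quantity $\Lambda=\Lambda_K$ of Lemma \ref{lcl}(ii) is at least $cnK^{-\alpha}\PP(|Y|\ge1/K)$. By Lemma \ref{lel},
\[
\sum_K\Lambda_K\ge cn\E|Y|^\alpha-C(\log n)^3\ge c(\log n)^5 .
\]
So $\Lambda_K\ge c(\log n)^4$ for some $K$. The corresponding $s$ is at least $(\log n)^3-1$. Now apply Lemma \ref{lcl}(ii), (\ref{Pi}) and the inequality $|\varphi(k\theta)|\le e^{-f(k)/2}$.
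\end{proof}

We also use the following consequence of Cauchy's condensation test. For a nonincreasing positive sequence $(z_k)$,
\begin{equation}\label{cond}
\sum_kz_k=\infty\quad\Longrightarrow\quad\sum_k\min(z_k,1/k)=\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that (\ref{test1}) holds. Then $\sum_kb_{2^k}^{-2}<\infty$, and by monotonicity $b_{2^k}/\sqrt k\to\infty$. Take
\begin{equation}\label{choice}
n=2^k,\qquad R=\min(e^{b_n}/\sqrt2,\ n^{1/10}).
\end{equation}
For $n\le t\le2n$ we have $\sqrt t\,e^{-b_t}\le\sqrt n/R$. For large $k$, Theorem \ref{U} bounds the probability of a visit in this block by $C(b_{2^k}^{-2}+k^{-2})$. The Borel--Cantelli lemma gives the first assertion.

Suppose now that the series diverges. Put $m_k=\max(\lceil2b_{2^{k+1}}\rceil,\lceil\sqrt k\rceil)$ for $k\ge1$. Then $r_k=2^{k/2-m_k}\le\sqrt t\,e^{-b_t}$ for $t\in I_k$, and $\sum_km_k^{-2}=\infty$ by (\ref{cond}). Let $\K$ consist of the sufficiently large $k$ with
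\[
m_k\le2m_{\lfloor k/2\rfloor}\qquad\text{and}\qquad m_k\le k^{2/3}.
\]
The indices violating the first inequality contribute at most half of each partial sum of $\sum_km_k^{-2}$. Those violating the second contribute a finite amount. Hence $\sum_{k\in\K}m_k^{-2}=\infty$.

Set $v_k=m_k$, $D_0=1$ and
\[
D_k=\prod_{i=1}^k(1+1/m_i)\le e^{2\sqrt k}.
\]
Then condition (i) of Theorem \ref{L} holds. Let $X_j=\sigma_jW_j$, where the $W_j$ are standard normal vectors in $\R^2$, the $\sigma_j$ are positive, all these variables are independent, and
\[
\PP(\sigma_j^2=2^i)=c_*2^{-i}(D_i-D_{i-1}),\qquad i\ge1 .
\]
Here $c_*$ is a normalizing constant. The law of $X_1$ is rotation invariant, has a density, and has finite moments of all orders less than $2$. Moreover $\E(\sigma_1^2;\sigma_1^2\le2^i)=c_*(D_i-1)\asymp D_i$ for $i\ge1$.

For $k\in\K$ and $|\theta|\le2^{3m_k-k/2}$,
\[
a(\theta)=\E(1-e^{-\sigma_1^2|\theta|^2/2})\ge c|\theta|^2D_{k-6m_k}\ge c|\theta|^2D_k ,
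\]
because $m_i\ge m_k/2$ for $i\ge k-6m_k$. This is condition (ii).

To check condition (iii), we truncate by birth time. For $j\in I_i$ let
\[
Z_j=X_jI\big(\sigma_j^2\le2^{i+\lceil4\sqrt i\rceil}\big),\qquad S^*_t=\sum_{j\le t}N_j(t)Z_j .
\]
Since $\PP(\sigma_1^2>2^y)\le C2^{-y}e^{2\sqrt y}$, we have
\[
\sum_j\PP(Z_j\ne X_j)\le C\sum_i2^{-4\sqrt i}e^{2\sqrt i}<\infty .
\]
So only finitely many $X_j$ are altered. For fixed $j$, (\ref{Nmom}) shows that $N_j(t)/B_t\to0$ in probability. Hence $(S_t-S_t^*)/B_t\to0$ in probability.

The $Z_j$ are centered. Also $D_{i+\lceil4\sqrt i\rceil}\le e^5D_i$, and $D_i=(m_i+1)(D_i-D_{i-1})$ for $i\ge1$. By (\ref{Nmom}), for $t\in I_k$,
\[
\E|S^*_t|^2=\sum_{j\le t}\E N_j(t)^2\,\E|Z_j|^2\le Ct\sum_{i=0}^kD_i\le Ctm_kD_k=CB_t^2 .
\]
Thus $\liminf\E e^{\ii\xi\cdot S_t/B_t}\ge1-C|\xi|^2$. These expectations are also nonnegative, since $\varphi\ge0$. So condition (iii) holds, and Theorem \ref{L} gives the second assertion.
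\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The series (\ref{test2}) converges if and only if $\sum_k(kb_{2^k})^{-1}$ does. If it converges, then $b_{2^k}/\log k\to\infty$, as one sees by summing over the indices between $\sqrt k$ and $k$. So the second part of Theorem \ref{U} applies with the choice (\ref{choice}). It gives the summable bound $C((kb_{2^k})^{-1}+k^{-2})$.

If the series diverges, put $m_k=\max(\lceil2b_{2^{k+1}}\rceil,\lceil\log_2k\rceil)$. Again $r_k\le\sqrt t\,e^{-b_t}$ for $t\in I_k$. Condensation and (\ref{cond}) give $\sum_k(km_k)^{-1}=\infty$. The sum still diverges over the set $\K$ of sufficiently large $k$ with $m_k\le k^{2/3}$. Take $D_k=1$ and $v_k=\lfloor k/20\rfloor$. Then condition (i) of Theorem \ref{L} holds, and condition (ii) follows from Lemma \ref{lel}.

For $p=1/2$ and real centered steps of variance $\sigma^2<\infty$, the ratio $S_t/\sqrt{t\log t}$ converges in law to $N(0,\sigma^2)$; see \cite{BR,HZ}. Apply this to the walk $\xi\cdot S_t$. Since $B_t^2\sim t\log t/(20\log2)$, condition (iii) follows, and Theorem \ref{L} completes the proof.
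\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The hypothesis says that $d>\alpha$. Let $n$ be large and put
\[
L=(\log n)^5,\qquad Q=\lceil(\log n)^{15/(d-\alpha)}\rceil,\qquad H(\theta)=\sum_{n\le t<3n}\E e^{\ii\theta\cdot S_t}.
\]
Let $E=\{\theta:|\theta|\le\theta_0,\ nA(\theta)\le L\}$. The first identity in (\ref{rec}) holds for every $p$ and $d$. Summing it and using Lemma \ref{ltr}, we find $|\psi||H|\le2+2n\E\bar\Delta\le CL$ on $E$. As $|H|\le2n$, it follows that $|H|\le CnL/(1+n|\psi|)$ on $E$.

For each power of two $\beta\in[1,4n]$, let $E_\beta=E\cap\{n|\psi|\le\beta\}$. These sets are symmetric neighbourhoods of $0$, and the largest equals $E$. Fix $\beta$ so as to maximize $|E_\beta|/\beta$. Then
\begin{equation}\label{int}
\int_E|H|\,d\theta\le CnL(\log n)|E_\beta|/\beta .
\end{equation}

Let $\nu$ be the uniform distribution on the dilated set $QE_\beta$, and let $g(x)=\int e^{\ii\theta\cdot x}\nu(d\theta)$, a real function. By Lemma \ref{lel}, $\nu$ is carried by the ball of radius $1/r$, where
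\[
r=c\,(n/L)^{1/\alpha}/Q .
\]
So $g(x)\ge\cos1>1/2$ for $|x|\le r$. For large $n$ we have $2/r\le\theta_0$. Lemma \ref{ldec} and (\ref{int}) then give
\begin{equation}\label{V}
V:=\sum_{n\le t<3n}\E g(S_t)^2=\iint H(\theta-\theta')\,\nu(d\theta)\nu(d\theta')\le2n^{-9}+\frac{\int_E|H|\,d\theta}{Q^d|E_\beta|}\le\frac{CnL\log n}{\beta Q^d}.
\end{equation}

Next we bound the drift of $g(S_t)$. For $|z|=1$ we have $|z^Q-1|\le Q|z-1|$ and
\[
|z^Q-1-Q(z-1)|\le Q|z-1|\min(Q|z-1|,2)\le2Q^\alpha|z-1|^\alpha .
\]
Hence $A(Q\theta)\le Q^\alpha A(\theta)$ and $|\psi(Q\theta)|\le Q|\psi(\theta)|+2Q^\alpha A(\theta)$. By (\ref{one}), for $n\le t<3n$,
\[
|\E(g(S_{t+1})\mid\F_t)-g(S_t)|\le\int(|\psi|+\bar\Delta)\,d\nu .
\]
By Lemma \ref{ltr} and the preceding inequalities, the right side has mean at most $v:=CQ^\alpha\beta L/n$.

Let $\tau$ be the first $t\ge n$ with $|S_t|\le r$, and let $\A=\{\tau\le2n\}$. For $0\le u<n$,
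\[
\E(g(S_{\tau+u});\A)\ge\tfrac12\PP(\A)-uv .
\]
Use $g\le\frac14+g^2$ and average over $0\le u<l$. For every integer $l\in[1,n]$ this gives
\[
\tfrac14\PP(\A)\le(l-1)v+V/l .
\]
Take $l=\max(1,\lceil\sqrt{V/v}\,\rceil)$. This is at most $n$, because $V\le2n$ and $nv\to\infty$. By (\ref{V}),
\[
\PP(\A)\le8\sqrt{Vv}\le C\big(L^2Q^{\alpha-d}\log n\big)^{1/2}\le C(\log n)^{-2}.
\]
The Borel--Cantelli lemma along $n=2^k$ proves the theorem with $\kappa=5+15/(d-\alpha)$, since $1/\alpha=\max(p,1/2)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The lower bound follows from Theorem \ref{T3}, or from Theorem \ref{T1} with $b_n=(\log(n+1))^{2/3}$. For centered steps of finite variance, $\gamma_nS_n$ is a martingale whose $n$-th difference has second moment at most $C\gamma_n^2$. Doob's inequality gives
\[
\E\max_{n\le t\le2n}|S_t|^2\le Cn^{2\max(p,1/2)}\log(2n),
\]
and the Borel--Cantelli lemma yields the matching upper bound.
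\end{proof}

\end{document}
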